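\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[utf8]{inputenc}

\newtheorem{result}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Codim}{Codim}

\title{On the codimension of minimal disjoint degenerations\\ for tame quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $0\to U\to M\to V\to 0$ be an exact sequence of representations of a tame quiver such that $U$ and $V$ are indecomposable and $U\oplus V$ is a minimal degeneration of $M$. Bongartz, Frank and Wolters showed that the codimension is at most two, and that it is one for preprojective $U$ and preinjective $V$. We give a short proof. Outside the tubes, duality and reflections turn $M$ into a maximal submodule of an indecomposable, and we divide out its summands step by step. A determinant shows that the quotients stay indecomposable and, at the same time, controls the codimension. The argument needs no tables and treats all diagrams alike.
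\end{abstract}

\section*{Introduction}

The representations of a quiver with a fixed dimension vector form an affine space, on which a product of general linear groups acts by base change. One writes $M\le N$ if the orbit of $N$ is contained in the closure of the orbit of $M$. A degeneration $M<N$ is minimal if no module lies strictly in between. With the abbreviations $[X,Y]=\dim\Hom(X,Y)$ and $[X,Y]^1=\dim\Ext(X,Y)$, its codimension is $\Codim(N,M)=[N,N]-[M,M]$.

Let the quiver be tame, so that its graph is a Dynkin or an extended Dynkin diagram. By work of Bongartz and Zwara \cite{Dynkin,Tamedeg,Zwara}, a minimal degeneration without common direct summands comes from an exact sequence
\[
0\longrightarrow U\longrightarrow M\longrightarrow V\longrightarrow 0
\]
with $U$ and $V$ indecomposable. As in \cite{BFW}, a minimal degeneration $M<U\oplus V$ given by such a sequence is called a \emph{building bloc}. The purpose of this note is a short proof of the main result of that article.

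\begin{result}[Bongartz, Frank, Wolters]\label{main}
Every building bloc $M<U\oplus V$ over a tame quiver has codimension at most $2$. The codimension equals $1$ whenever $U$ is preprojective and $V$ is preinjective.
\end{result}

For Dynkin quivers a conceptual proof is due to Bongartz and Fritzsche \cite{Fritzsche}. For extended Dynkin quivers, the cases with a non-regular end term were first settled with a computer in \cite{Fritzsche,Frank,Wolters}. The proof in \cite{BFW} needs no computer. It uses the description of degenerations by dimensions of homomorphism spaces, generic quotients and extensions, and a study of multiple summands. Its hardest case, where $U$ is preprojective, $V$ is preinjective and $M$ lies in one tube, requires a degeneration test and an inspection of tables of regular simples.

We use none of these tools. All we retain from minimality is that the extension classes with middle term $M$, together with $0$, form a closed cone. A closed cone has dimension at most one if some homogeneous polynomial of positive degree vanishes on it only at the origin. We apply this to an auxiliary cone of homomorphisms $f$ and the polynomial $\det\Hom(T,f)$. The module $T$ is either the middle term of an almost split sequence or a homogeneous regular simple. The second choice disposes of the hardest case in a few lines.

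Several ideas are taken from earlier work. Dividing by the last summands of $M$, and the fact that the quotient is indecomposable, go back to \cite[theorem 1]{Fritzsche} and \cite[theorem 2.2]{BFW}. Making $U$ simple by tilting and dividing by the regular part of $M$ also occur in \cite{BFW}. Pencils of maps are used to bound codimensions in \cite[proposition 5]{Dynkin} and \cite[proposition 3.4]{BFW}, and our determinants are of the kind that Schofield introduced as semi-invariants \cite{Schofield}. The case of one tube is due to Kempken \cite{Kempken}, and our treatment of it is a shortened variant of \cite[lemma 3.1]{BFW}. The new step is proposition \ref{det}, together with the choice of $T$ in lemma \ref{test}. No result of these papers is used in the proof.

Section \ref{basics} collects the standard facts we need. Section \ref{reductions} contains two reductions, and section \ref{codim} proves theorem \ref{main}. A few remarks follow in section \ref{remarks}.

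\section{Basic facts and notations}\label{basics}

The field $k$ is algebraically closed, $Q$ is a tame quiver, and all modules have finite dimension. The facts recalled here can be found in \cite{ARS,DR,Ringel}. If $Q$ is an oriented cycle, its module category is a direct sum of tubes, and theorem \ref{main} follows from lemma \ref{closed} and proposition \ref{tube} alone. Everywhere else we assume that $Q$ has no oriented cycle.

The Euler form $\langle X,Y\rangle=[X,Y]-[X,Y]^1$ is bilinear in the dimension vectors, and $\langle X,X\rangle\ge0$ because $Q$ is tame. In particular,
\[
\Codim(N,M)=[N,N]^1-[M,M]^1 .
\]
The orbit of $X$ is a smooth locally closed subvariety of codimension $[X,X]^1$ in the affine space of representations. The Auslander-Reiten formula reads
\[
[Y,X]^1=[\tau^-X,Y].
\]

For indecomposables we write $X\prec Y$ if a non-empty chain of non-zero non-isomorphisms between indecomposables leads from $X$ to $Y$. If $X$ is preprojective or preinjective, then $X\not\prec X$ and $[X,X]^1=0$. Over a Dynkin quiver all modules are preprojective and preinjective, and we put $X_R=0$ for every $X$.

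Over an extended Dynkin quiver, $\delta$ denotes the null root and $\partial X=\langle\delta,X\rangle$ the defect. An indecomposable is preprojective, regular or preinjective according as its defect is negative, zero or positive. We write $X=X_P\oplus X_R\oplus X_I$ for the corresponding decomposition of a module. One always has $[X_I,Y_P\oplus Y_R]=0=[X_R,Y_P]$.

The regular modules form a direct sum of tubes, with neither maps nor extensions between different tubes. A tube is an exact abelian subcategory, closed under extensions and equivalent to the category of nilpotent representations of an oriented cycle. Its indecomposables $Y$ are uniserial in the tube, and $\tau^-$ preserves the tube and the regular length $l(Y)$. Infinitely many tubes are homogeneous, with a regular simple of dimension vector $\delta$.

For indecomposables $X,Y$ of one tube, the kernels of the maps $X\to Y$ form a chain, and
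\begin{equation}\label{serial}
\Hom(X,Y)=\End(Y)f\quad\text{if $f:X\to Y$ has the smallest kernel.}
\end{equation}
Indeed, every map $X\to Y$ then factors through the image of $f$. Moreover, $Y$ is injective among the objects of the tube whose indecomposable summands have regular length at most $l(Y)$. So any map from that image to $Y$ extends to $Y$.

Finally we need a standard dimension estimate.

\begin{lemma}\label{dim}
Let $\alpha:V\to C$ be an epimorphism with kernel $K$, and put $Z=\{f\in\Hom(V,C)\mid \ker f\cong K\}$. Then $\dim\overline Z\ge [V,C]-[K,K]^1$.
\end{lemma}

\begin{proof}
At each point of $Q$ choose a vector space complement to $K$ in $V$, and let $W$ be the sum of these complements. The maps $f$ that send $W$ bijectively onto $C$ form an open neighbourhood $\Omega$ of $\alpha$ in $\Hom(V,C)$. For $f\in\Omega$, the projection along $W$ identifies $\ker f$ with the underlying spaces of $K$. Hence $f\mapsto\ker f$ is a morphism from $\Omega$ to the space of representations having the dimension vector of $K$. Near $K$, the orbit of $K$ is the zero set of $[K,K]^1$ functions. So $Z$ is, near $\alpha$, the zero set of equally many functions.
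\end{proof}

\section{Two reductions}\label{reductions}

\subsection{From extensions to maximal submodules}

We denote the middle term of $\eta\in\Ext(V,U)$ by $M_\eta$.

\begin{lemma}\label{closed}
For a building bloc $M<U\oplus V$, the set
\[
\Sigma=\{0\}\cup\{\eta\in\Ext(V,U)\mid M_\eta\cong M\}
\]
is closed in $\Ext(V,U)$.
\end{lemma}

\begin{proof}
After choosing cocycles for a basis of $\Ext(V,U)$, the map $\eta\mapsto M_\eta$ is a morphism to the space of representations. So a non-zero $\eta\in\overline\Sigma$ satisfies $M\le M_\eta\le U\oplus V$. Since $\eta$ does not split, we have $[V,M_\eta]<[V,U\oplus V]$. Minimality gives $M_\eta\cong M$.
\end{proof}

The induction will run over the following objects.

\begin{definition}
Let $V$ be indecomposable and $S$ simple injective. A non-zero map $\xi:V\to S$ with kernel $M$ is called \emph{closed} if
\[
\Sigma(\xi)=\{0\}\cup\{\eta\in\Hom(V,S)\mid\ker\eta\cong M\}
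\]
is closed in $\Hom(V,S)$. We put
\[
c(\xi)=[V,S]+[V,V]^1-[M,M]^1 .
\]
\end{definition}

\begin{proposition}\label{reflect}
Let $M<U\oplus V$ be a building bloc with $U$ preprojective. Over a suitable reorientation of $Q$ without oriented cycles, there is a closed map $\xi:V'\to S$ with $c(\xi)=\Codim(U\oplus V,M)$. If $V$ is preinjective, so is $V'$.
\end{proposition}

\begin{proof}
We use two classical facts on reflection functors \cite{BGP,DR,Happel}.
\begin{enumerate}[i)]
\item The reflection at a sink $x$ induces a $k$-linear triangle equivalence of the bounded derived categories. It sends the simple projective at $x$ to $S[-1]$, where $S$ is the simple injective at $x$ over the reflected quiver. It sends all other indecomposable modules to indecomposable modules, and the preinjective ones among them to preinjective ones.
\item Finitely many such reflections turn a given preprojective indecomposable into a simple projective.
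\end{enumerate}
Make $U$ simple projective in this way, and then reflect once more at its point. The composite equivalence $F$ satisfies $FU=S[-1]$ with $S$ simple injective. Since $\Ext(V,U)\neq0$, the image of $V$ is not projective before any of these reflections. Thus $V'=FV$ is an indecomposable module, and it is preinjective if $V$ is.

Now $F$ gives a linear bijection $\Ext(V,U)\to\Hom(V',S)$. For $\eta\ne0$ the map $F\eta:V'\to S$ is surjective, so the triangle of $\eta$ yields $FM_\eta\cong\ker F\eta$. Let $\xi$ be the image of the class of the given sequence. Then $\Sigma$ is mapped onto $\Sigma(\xi)$, and $\xi$ is closed by lemma \ref{closed}. Finally, $\Ext(U,U)\cong\Ext(S,S)=0$ and $\Ext(U,V)\cong\Ext^2(S,V')=0$. Therefore
\[
\Codim(U\oplus V,M)=[V,U]^1+[V,V]^1-[M,M]^1=c(\xi).\qedhere
\]
\end{proof}

\subsection{Division by a summand of the kernel}

Let $\xi:V\to S$ be closed with kernel $M$. We call a decomposition $M=K\oplus L$ \emph{admissible} if
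\[
K\ne0\quad\text{and}\quad [K,L]=0=[L,K]^1 .
\]
In this situation we always write $C=V/K$ and $\xi=\beta\alpha$, where $\alpha:V\to C$ is the projection. The kernel of $\beta:C\to S$ is isomorphic to $L$.

\begin{proposition}\label{divide}
Let $M=K\oplus L$ be admissible, and suppose that $C$ is indecomposable. Then $\beta$ is closed, and
\begin{equation}\label{diff}
c(\xi)-c(\beta)=[V,C]-[C,C]-[K,K]^1+[V,V]^1-[V,C]^1 .
\end{equation}
\end{proposition}

\begin{proof}
Every non-zero $g:C\to S$ gives an exact sequence
\[
0\longrightarrow K\longrightarrow\ker g\alpha\longrightarrow\ker g\longrightarrow0 .
\]
If $\ker g\cong L$, it splits, and so $\ker g\alpha\cong M$. Conversely, suppose $\ker g\alpha\cong K\oplus L$. Because of $[K,L]=0$, the submodule $K$ lies in the first summand. It equals this summand for reasons of dimension, whence $\ker g\cong L$. So $\Sigma(\beta)$ is the preimage of $\Sigma(\xi)$ under the injective linear map $g\mapsto g\alpha$, and it is closed.

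Since $S$ is injective, we have $[V,S]-[C,S]=\langle K,S\rangle$. Admissibility gives $[M,M]^1-[L,L]^1=[K,K]^1-\langle K,L\rangle$. The dimension vectors of $S$ and $L$ add up to that of $C$, so
\[
c(\xi)-c(\beta)=\langle K,C\rangle-[K,K]^1+[V,V]^1-[C,C]^1 .
\]
Substituting $\langle K,C\rangle=\langle V,C\rangle-\langle C,C\rangle$ gives (\ref{diff}).
\end{proof}

\section{The codimension of the building blocs}\label{codim}

\subsection{$U$ and $V$ in one tube}

\begin{proposition}\label{tube}
If $U$ and $V$ lie in the same tube, a building bloc $M<U\oplus V$ has codimension at most $2$.
\end{proposition}

\begin{proof}
Let $\epsilon$ be the class of $0\to U\xrightarrow{\iota}M\xrightarrow{\pi}V\to0$, and put $N=U\oplus V$. We show that $[N,M]=[M,M]$ and $[N,N]-[N,M]\le2$.

The module $M$ lies in the tube. As $U$ is uniserial, we can write $M=M_1\oplus M_2$ with $M_1$ indecomposable and the component $\iota_1$ injective. Then $\pi_2:M_2\to V$ is injective, so $M_2$ is indecomposable or zero. It is not surjective, because $\epsilon\ne0$. Since $V$ is uniserial, $\pi_1$ must be surjective, and this means that $\iota_2$ is surjective. Hence each $\iota_i$ has the smallest kernel among the maps $U\to M_i$. By (\ref{serial}), every map $U\to M$ factors through $\iota$. This proves $[N,M]=[M,M]$.

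For any module $X$, the long exact sequence shows
\begin{equation}\label{rank}
[X,N]-[X,M]=\dim\epsilon\Hom(X,V),
\end{equation}
where $\epsilon f$ is the pullback of $\epsilon$ along $f$. We claim that $\epsilon\End(V)=k\epsilon$. Let $\varphi\in\End(V)$ be nilpotent. The classes $\epsilon(\varphi+t)$ with $t\in k^*$ have middle term $M$. If $\epsilon\varphi\neq0$, it also has middle term $M$, by lemma \ref{closed}. Then (\ref{rank}) applies to both $\epsilon$ and $\epsilon\varphi$, so the inclusion $\epsilon\varphi\End(V)\subseteq\epsilon\End(V)$ is an equality. Thus $\epsilon=\epsilon\varphi\psi$ for some $\psi$. This is impossible, because $\varphi\psi$ is nilpotent. The claim follows.

By (\ref{serial}) we have $\Hom(U,V)=\End(V)f$ for some $f$, and so $\epsilon\Hom(U,V)=k\,\epsilon f$. Hence (\ref{rank}) is at most $1$ for $X=U$ and for $X=V$.
\end{proof}

\subsection{A determinant}

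From now on, $\xi:V\to S$ is a closed map with kernel $M$. The next result is the heart of the proof.

\begin{proposition}\label{det}
Let $M=K\oplus L$ be admissible with $[V,L]=0$. Suppose that some module $T$ satisfies
\[
[T,M]=0,\qquad [T,K]^1=0,\qquad [T,V]\ne0 .
\]
Then $[C,C]=1$ and $[V,C]\le1+[K,K]^1$. In particular, $C$ is indecomposable, $\beta$ is closed, and
\[
c(\xi)\le c(\beta)+[V,V]^1 .
\]
\end{proposition}

\begin{proof}
Consider the cone $Z=\{f\in\Hom(V,C)\mid\ker f\cong K\}$. Every $f\in Z$ is surjective for reasons of dimension, so there is an exact sequence $0\to K\to\ker\beta f\to L\to0$. It splits, whence $\beta f\in\Sigma(\xi)$. Since $\xi$ is closed, we get $\beta f\in\Sigma(\xi)$ for all $f\in\overline Z$.

Let $f\in\overline Z$ be non-zero. Then $\beta f\ne0$, because $[V,L]=0$. Therefore
\[
\ker f\subseteq\ker\beta f\cong M .
\]
Now $[T,M]=0$ shows that $\Hom(T,f):\Hom(T,V)\to\Hom(T,C)$ is injective. These two spaces have the same dimension $d>0$, since $[T,K]=0=[T,K]^1$. After choosing bases, $\det\Hom(T,f)$ is thus a homogeneous polynomial of degree $d$ on $\Hom(V,C)$ whose only zero on $\overline Z$ is the origin. Every irreducible component of the cone $\overline Z$ contains the origin. So Krull's principal ideal theorem gives
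\[
\dim\overline Z\le1 .
\]

On the other hand, $Z$ contains $\Aut(C)\alpha$, which has dimension $[C,C]$. Hence $[C,C]=1$. Lemma \ref{dim} gives $[V,C]-[K,K]^1\le1$. The remaining assertions follow from proposition \ref{divide}.
\end{proof}

\subsection{The choice of $T$}

\begin{lemma}\label{test}
Suppose that $M\neq0$, and that $V$ is not regular or $M_R=0$. Then there are a decomposition $M=K\oplus L$ and a module $T$ satisfying the assumptions of proposition \ref{det}. If $M_R=0$, we can arrange that $[K,K]^1=0$.
\end{lemma}

\begin{proof}
First let $M_R=0$ or $M_I\neq0$. Then $M$ has a non-regular indecomposable summand $X$ such that $X\prec Y$ holds for no indecomposable summand $Y$ of $M$. (If $M_R\ne0$, take a maximal summand of $M_I$.) Consequently,
\begin{equation}\label{last}
[Y,M]=0\quad\text{for all indecomposables $Y$ with $X\prec Y$.}
\end{equation}
Write $M=K\oplus L$, where $K=X^r$ and $X$ is not a summand of $L$. Then $[K,L]=0$. The inclusion $X\to V$ is proper and $V$ is indecomposable, so it does not split. Hence $X\prec V$, and $X$ is not injective. We define $T$ by the almost split sequence
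\[
0\longrightarrow X\longrightarrow T\longrightarrow\tau^-X\longrightarrow0 .
\]
Each indecomposable summand $Y$ of $T$ satisfies $X\prec Y\prec\tau^-X$. From (\ref{last}) we get $[V,M]=[T,M]=0$ and $[M,X]^1=[\tau^-X,M]=0$. Thus the decomposition is admissible and $[K,K]^1=0$. Further, $[T,X]^1=[\tau^-X,T]=0$, since otherwise $\tau^-X\prec\tau^-X$. Finally, the inclusion $X\to V$ factors through $T$, so $[T,V]\neq0$.

Now let $M_R\neq0$ and $M_I=0$. As $V$ contains $M_R$ and is not regular, it is preinjective. The decomposition with $K=M_R$ and $L=M_P$ is admissible, and $[V,L]=0$. Let $T$ be the regular simple of a homogeneous tube that contains no summand of $M$. Then $[T,M]=0=[T,K]^1$ and $[T,V]\ge\partial V>0$.
\end{proof}

\subsection{The induction}

\begin{proposition}\label{induction}
Every closed map $\xi:V\to S$ satisfies $c(\xi)\le2$. If $V$ is preinjective, then $c(\xi)\le1$.
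\end{proposition}

\begin{proof}
We use induction on $\dim V$. For $M=0$ we have $V\cong S$ and $c(\xi)=1$. So let $M\ne0$.

\medskip\noindent\emph{$V$ is not regular.}
Then $[V,V]^1=0$. Lemma \ref{test} and proposition \ref{det} give a closed map $\beta:C\to S$ with $c(\xi)\le c(\beta)$, where $C$ is a proper quotient of $V$. If $V$ is preinjective, so is $C$. Both assertions follow by induction.

\medskip\noindent\emph{$V$ is regular and $M_R=0$.}
As a submodule of $V$, the module $M$ has no preinjective summand, so it is preprojective. Apply lemma \ref{test} and proposition \ref{det} with $[K,K]^1=0$. The indecomposable $C$ has defect $-\partial K>0$. So it is preinjective, and $c(\beta)\le1$ by induction. From $\langle V,V\rangle\ge0$ and $[V,K]=0$ we obtain
\[
[V,V]^1\le[V,V]\le[V,C]\le1 .
\]
Hence $c(\xi)\le c(\beta)+[V,V]^1\le2$.

\medskip\noindent\emph{$V$ is regular and $M_R\ne0$.}
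Again $M_I=0$, and $K=M_R$, $L=M_P$ is an admissible decomposition. Now $K$ is a proper subobject of the uniserial $V$ in its tube, so $C$ is indecomposable. The image of a map $V\to C$ has regular length at most $l(C)$, so the map vanishes on $K$. The image of a map $\tau^-K\to V$ has regular length at most $l(K)$, so it lies in $K$. With the Auslander-Reiten formula, this gives
\[
[V,C]=[C,C]\quad\text{and}\quad[V,K]^1=[K,K]^1 .
\]
Since $[V,V]^1\le[V,K]^1+[V,C]^1$, the right-hand side of (\ref{diff}) is at most $0$. By proposition \ref{divide} and induction, $c(\xi)\le c(\beta)\le2$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Because $\Ext(V,U)\neq0$, the modules $U$ and $V$ lie in the same tube, or $U$ is preprojective, or $V$ is preinjective. The first case is proposition \ref{tube}. The third case is reduced to the second by the duality $D=\Hom_k(-,k)$, which gives a building bloc $DM<DV\oplus DU$ of the same codimension over the opposite quiver. In the second case, propositions \ref{reflect} and \ref{induction} show that the codimension is at most $2$, and at most $1$ if $V$ is preinjective. It is positive because the degeneration is proper.
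\end{proof}

\section{Concluding remarks}\label{remarks}

\subsection{The role of the regular modules}

For a Dynkin quiver, only the first half of lemma \ref{test} and the first case of the induction occur. For an extended Dynkin quiver and preprojective $U$, the bound grows from $1$ to $2$ only in the second case of the induction. This case occurs at most once, since all later quotients are preinjective. The bound $2$ is attained: for a homogeneous regular simple $H$, the almost split sequence $0\to H\to M\to H\to0$ gives a building bloc of codimension $4-2=2$. For wild quivers there is no bound, see \cite{Olbricht} and \cite[section 6.4]{BFW}.

\subsection{Minimality and classification}

Minimality enters the proof only through lemma \ref{closed}. So theorem \ref{main} holds for every non-split extension with indecomposable end terms whose set $\Sigma$ is closed. The classification of the building blocs, which is reduced to a finite problem in \cite[theorem 2]{BFW}, is a separate question that we have not touched.

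\end{document}
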